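\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diver}{div}

\title{\uppercase{A short proof of Chen's conjecture for hypersurfaces
with three distinct principal curvatures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen's conjecture asserts that Euclidean spaces contain no biharmonic
submanifolds besides the minimal ones. Y.~Fu proved it for hypersurfaces
with at most three distinct principal curvatures by a long elimination.
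In 2026 it was proved for all hypersurfaces by continuing a system of
ordinary differential equations analytically and estimating its
solutions. We give a shorter proof of Fu's theorem. In polar coordinates
the system describes a plane curve of total curvature at most $2\pi$,
and this bound takes the place of the estimates. A few additional lines
remove the restriction on the principal curvatures.
\end{abstract}

\section{Introduction}

The study of submanifolds of Euclidean space with harmonic mean curvature
vector, called biharmonic submanifolds, goes back to B.-Y.~Chen and
G.~Y.~Jiang in the 1980s. Both showed that such a surface in $\mathbb E^3$
is minimal \cite{Chen,Jiang}, and in \cite{Chen} Chen proposed the
following conjecture:

\smallskip
{\em A biharmonic submanifold of a Euclidean space is necessarily minimal.}
\smallskip

Dimitri\'c \cite{Dim} confirmed it for hypersurfaces with at most two
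distinct principal curvatures, and Hasanis and Vlachos \cite{HV} for
hypersurfaces of $\mathbb E^4$. Fu \cite{Fu} then treated three distinct
principal curvatures in every dimension. His proof shows that the
principal curvatures are constant on the level sets of the mean
curvature, and then eliminates the connection coefficients to reach a
polynomial equation of degree nine. Further eliminations allowed Fu, Hong
and Zhan \cite{FHZ1,FHZ2} to settle $\mathbb E^5$ and $\mathbb E^6$.

In 2026 the conjecture was proved for all hypersurfaces by Abraham
\cite{Abr}, by Wang \cite{Wang}, and by Fu, Hong and Yang \cite{FHY}. The
last two papers also cover hyperbolic space. They start from the
differential system satisfied along a gradient line of the mean curvature
(see \cite{KU,FHZ2}), extend its solution to a maximal interval, and
observe that the biharmonic equation persists by analyticity. The
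remaining work is to reach a contradiction at the end of that interval.
In \cite{FHY}, following an idea of \cite{Abr}, one bounds certain
integrating factors from above, selects along a subsequence an index for
which an auxiliary monotone product is bounded, and derives two successive
logarithmic estimates, which bound all the unknowns. In \cite{Wang} the
endpoint is excluded by distance inequalities related to osculating
circles and by terminal estimates.

In this paper we prove Fu's theorem without elimination and without these
estimates. We write the system in polar coordinates, so that all the
angles turn at one speed $\kappa$, a constant multiple of the mean
curvature. With three distinct principal curvatures there are only two
angles, and it follows at once that $\int\kappa\,dt\le2\pi$. The interval
therefore ends in finite time, when some of the radii vanish. If two or
more vanish, $\kappa$ is not integrable. If just one vanishes, that radius
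turns out to be increasing. Both are absurd. The argument covers all
dimensions and multiplicities together and uses no earlier case of the
conjecture. In Remark~\ref{rem:all} we extend it to arbitrary
hypersurfaces.

The closest earlier works are \cite{Abr,FHY,Wang}. The equations of
Lemma~\ref{lem:system} are known, and the analytic continuation and the
inequality of Lemma~\ref{lem:flux} are as in \cite{FHY}; the continuation
is also in \cite{Wang}. We prove all of these below. Our radii are, up to
constants, the integrating factors of \cite{FHY} and the focal factors of
\cite{Wang}, and the polar form is familiar from the profile curves of
invariant hypersurfaces \cite{MOR}. The simplification lies in
Lemma~\ref{lem:turn} and the two cases that follow it. Our detailed
comparison is with \cite{FHY}: we know \cite{Abr} only through the account
given there, and the endpoint analysis of \cite{Wang} only in outline.

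\section{Preliminaries}

Let $x:M^n\to\mathbb E^{n+1}$ be a smooth isometric immersion. We write
$\nabla$ for the Levi-Civita connection of $M^n$, $\xi$ for a local unit
normal, $A=-d\xi$ for the shape operator, and $H=\frac1n\trace A$ for the
mean curvature. With
$R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$, the equations
of Gauss and Codazzi read
\[
R(X,Y)Z=\langle AY,Z\rangle AX-\langle AX,Z\rangle AY,
\qquad (\nabla_XA)Y=(\nabla_YA)X .
\]
Our Laplacian is $\Delta=-\diver\grad$.

\begin{definition}
The hypersurface is \emph{biharmonic} if $\Delta(H\xi)=0$, and
\emph{minimal} if $H=0$.
\end{definition}

The Codazzi equation gives $\Delta\xi=n\grad H+(\trace A^2)\xi$. Hence
the normal and tangential components of $\Delta(H\xi)=0$ are
\begin{align}
&\Delta H+H\trace A^2=0,\label{eq:normal}\\
&2A\grad H+nH\grad H=0.\label{eq:tangent}
\end{align}

We shall use the following standard facts about a real analytic vector
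field on an open set $\Omega\subset\mathbb R^N$ (see
\cite[Sections 2.6 and 4.1]{Teschl}). Every integral curve extends to a
unique maximal one, which is real analytic. If the interval of a maximal
integral curve has a finite right endpoint $T$, then the curve does not
converge to a point of $\Omega$ as $t\to T$.

\section{Biharmonic hypersurfaces with at most three distinct principal
curvatures in $\mathbb E^{n+1}$}

Throughout this section $M^n\subset\mathbb E^{n+1}$, $n\ge1$, is
biharmonic and has at most three distinct principal curvatures at each
point. We suppose that $\grad H\ne0$ somewhere and seek a contradiction.

Put $\kappa=-nH/2$. After changing the sign of $\xi$ if necessary, we find
an open set on which $\kappa>0$ and $\grad\kappa\neq0$. Take a point of
this set where the number of distinct principal curvatures is largest. On
a small connected neighborhood $U$ of it the multiplicities are constant,
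so the principal curvatures and their eigenspaces are smooth. By
\eqref{eq:tangent} there is an orthonormal frame on $U$ with
\[
e_1=\frac{\grad\kappa}{|\grad\kappa|},\qquad Ae_j=\lambda_je_j,\qquad
\lambda_1=\kappa .
\]
A prime will denote the derivative along $e_1$. Thus $\kappa'>0$, and
$e_j(\kappa)=0$ for $j\ge2$. Set $BX=\nabla_Xe_1$ and
$\omega_j=\langle Be_j,e_j\rangle$.

\begin{lemma}\label{lem:system}
On $U$ we have, for $j=2,\dots,n$,
\begin{equation}\label{eq:pair}
\lambda_j\ne\kappa,\qquad
\lambda_j'=(\kappa-\lambda_j)\omega_j,\qquad
\omega_j'=-\omega_j^2-\kappa\lambda_j .
\end{equation}
Moreover,
\begin{equation}\label{eq:scalar}
3\kappa=-\sum_{j\ge2}\lambda_j,\qquad
\kappa''+\kappa'\sum_{j\ge2}\omega_j
=\kappa\Big(\kappa^2+\sum_{j\ge2}\lambda_j^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge2$ the Codazzi equation gives
$(\nabla_{e_1}A)e_j=(\nabla_{e_j}A)e_1=(\kappa I-A)Be_j$. Its
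$e_k$-component is
\begin{equation}\label{eq:codazzi}
\lambda_j'\delta_{jk}
+(\lambda_j-\lambda_k)\langle\nabla_{e_1}e_j,e_k\rangle
=(\kappa-\lambda_k)\langle Be_j,e_k\rangle .
\end{equation}
For $k=j$ this is the formula for $\lambda_j'$. If $\lambda_j=\kappa$ at
one point, the same holds on $U$, and the formula gives $\kappa'=0$. So
$\lambda_j\ne\kappa$. Taking $k=1$ now yields $\nabla_{e_1}e_1=0$.

Next let $j,k\ge2$ be different. The left side of \eqref{eq:codazzi} is
symmetric in $j,k$. So is $\langle Be_j,e_k\rangle$, because $e_1$ is
normal to the level sets of $\kappa$. Hence $\langle Be_j,e_k\rangle=0$
when $\lambda_j\ne\lambda_k$. When $\lambda_j=\lambda_k$, this follows
directly from \eqref{eq:codazzi}. Thus $Be_1=0$ and $Be_j=\omega_je_j$,
and the Gauss equation gives
\[
\kappa\lambda_j=\langle R(e_j,e_1)e_1,e_j\rangle
=-\langle\nabla_{e_1}(\omega_je_j)+B[e_j,e_1],e_j\rangle
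=-\omega_j'-\omega_j^2 .
\]
Finally, \eqref{eq:scalar} restates $\trace A=-2\kappa$ and
\eqref{eq:normal}, since $\grad\kappa=\kappa'e_1$ and
$\diver e_1=\sum_{j\ge2}\omega_j$.
\end{proof}

We restrict everything to one integral curve of $e_1$, with parameter $t$
near $0$. For $j\ge2$ put $z_j=\omega_j+i\lambda_j$. The two differential
equations in \eqref{eq:pair} combine into
\[
z_j'=(i\kappa-\omega_j)z_j ,
\]
so $z_j$ vanishes either identically or nowhere. Indices of the first kind
contribute nothing to \eqref{eq:scalar}, and we discard them. Some index
remains, since $\kappa>0$. For the remaining indices write
\[
z_j=\frac{e^{i\theta_j}}{r_j},\qquad r_j>0,\qquad
\theta_j(0)\in[0,2\pi),\qquad P=\prod_jr_j .
\]
Then $z_j'/z_j=i\theta_j'-r_j'/r_j$. In particular
$P'/P=\sum_j\omega_j$, and Lemma~\ref{lem:system} gives
\begin{gather}
r_j'=\cos\theta_j,\qquad \theta_j'=\kappa,\qquad
\kappa=-\frac13\sum_j\frac{\sin\theta_j}{r_j},\label{eq:polar}\\
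(P\kappa')'=P\kappa\Big(\kappa^2+\sum_j\frac{\sin^2\theta_j}{r_j^2}\Big).
\label{eq:flux}
\end{gather}
One may picture the $r_j$ as the distances from a plane curve of curvature
$\kappa$ to some fixed lines.

Taking its last formula as the definition of $\kappa$, we regard
\eqref{eq:polar} as a real analytic system for $(r_j,\theta_j)$ on the
open set where all $r_j>0$. Extend our solution to its maximal forward
interval $[0,T)$, $0<T\le\infty$. Only these functions are extended, not
the hypersurface. Both sides of \eqref{eq:flux} are analytic in $t$ and
they agree near $0$. Therefore \eqref{eq:flux} holds on all of $[0,T)$.

\begin{lemma}\label{lem:flux}
On $[0,T)$ we have $\kappa\ge\kappa(0)>0$ and $\kappa'\ge c/P$, where
$c=P(0)\kappa'(0)>0$.
\end{lemma}

\begin{proof}
As long as $\kappa>0$, equation \eqref{eq:flux} shows that
$P\kappa'\ge c$, so that $\kappa$ increases. Hence $\kappa$ has no first
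zero, and both inequalities hold throughout.
\end{proof}

The number of principal curvatures enters only in the next lemma.

\begin{lemma}\label{lem:turn}
The total curvature $\int_0^T\kappa\,dt$ is finite.
\end{lemma}

\begin{proof}
By \eqref{eq:pair}, the functions $\lambda_2,\dots,\lambda_n$ on $U$
differ from $\kappa$, so at most two of them are distinct. Also
$\lambda_j=\lambda_k$ implies $\omega_j=\omega_k$. Hence each
$\theta_j(0)$ equals one of two numbers $a,b$. The two zeros of
$s\mapsto\sin(a+s)$ in $[0,2\pi)$ differ by $\pi$, so one of them, say
$s_0$, satisfies $\sin(b+s_0)\ge0$. If $\int_0^t\kappa=s_0$ for some
$t\in[0,T)$, then all $\sin\theta_j(t)\ge0$, and \eqref{eq:polar} gives
$\kappa(t)\le0$. This is excluded by Lemma~\ref{lem:flux}. Thus
$\int_0^T\kappa\,dt\le s_0<2\pi$.
\end{proof}

We can now reach the contradiction. Since $\kappa\ge\kappa(0)>0$,
Lemma~\ref{lem:turn} shows that $T<\infty$ and that each $\theta_j$
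increases to a finite limit $\theta_j(T)$. Since $|r_j'|\le1$, each $r_j$
has a finite limit $r_j(T)\ge0$. Let $m$ be the number of indices $j$ with
$r_j(T)=0$. Then $m\ge1$, by the maximality of $T$. These $m$ radii are at
most $T-t$ and the others are bounded, so Lemma~\ref{lem:flux} gives a
constant $c_1>0$ with
\begin{equation}\label{eq:growth}
\kappa'(t)\ge\frac{c_1}{(T-t)^m},\qquad 0\le t<T .
\end{equation}

\emph{Case $m\ge2$.} Integrating \eqref{eq:growth} twice gives
$\int_0^T\kappa\,dt=\infty$, contrary to Lemma~\ref{lem:turn}.

\emph{Case $m=1$.} Let $r_k(T)=0$. The other radii stay away from zero, so
\eqref{eq:polar} gives
\[
\sin\theta_k=-r_k\big(3\kappa+O(1)\big)\qquad\text{as }t\to T .
\]
By \eqref{eq:growth} we have $\kappa\to\infty$, so $\sin\theta_k<0$ near
$T$. On the other hand $\sin\theta_k\to0$, because $\kappa$ is increasing
and integrable:
\[
r_k(t)\kappa(t)\le(T-t)\kappa(t)\le\int_t^T\kappa\longrightarrow0 .
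\]
When an increasing angle converges and its sine tends to zero through
negative values, its limit is a multiple of $2\pi$. Hence
$r_k'=\cos\theta_k\to1$. The positive function $r_k$ is therefore
increasing near $T$, which contradicts $r_k(T)=0$.

It follows that $\grad H=0$ everywhere. Then \eqref{eq:normal} becomes
$H\trace A^2=0$, and $\trace A^2\ge nH^2$ forces $H=0$. We have proved
Fu's theorem.

\begin{theorem}\label{thm:main}
Let $n\ge1$. If a biharmonic hypersurface of $\mathbb E^{n+1}$ has at most
three distinct principal curvatures at each point, then it is minimal.
\end{theorem}

\begin{remark}\label{rem:all}
Lemma~\ref{lem:turn} holds for any number of principal curvatures, so the
same proof gives the result of \cite{Abr,FHY,Wang} that \emph{all
biharmonic hypersurfaces of $\mathbb E^{n+1}$ are minimal}. To see this,
put
\[
g_j^\pm=r_j-\frac{\sin\theta_j\pm1}{\kappa},
\qquad\text{so that}\qquad
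(g_j^\pm)'=\frac{\kappa'}{\kappa^2}(\sin\theta_j\pm1).
\]
Then $g_j^+\le r_j\le g_j^-$, with $g_j^+$ nondecreasing and $g_j^-$
nonincreasing. Suppose that $\int_0^T\kappa\,dt=\infty$. Each
$\sin\theta_j$ equals $-1$ at some time $t_j$, and hence
\[
0<r_j(t_j)=g_j^+(t_j)\le r_j(t)\le g_j^-(0)\qquad(t_j\le t<T).
\]
Thus $\kappa$ and $P$ are bounded. The bound on $\kappa$ forces
$T=\infty$, and then $\kappa'\ge c/P$ makes $\kappa$ unbounded, a
contradiction.

The monotonicity of $g_j^\pm$ expresses the Tait--Kneser theorem on nested
osculating circles \cite{GTT}, whose relevance here was noted in
\cite{Wang}. The function $g_j^-$ also occurs in \cite[Section 4]{FHY}.
\end{remark}

We close by recovering the application given in \cite{Fu}.

\begin{corollary}
A biharmonic hypersurface of $\mathbb E^p\times\mathbb E^q$ that is
invariant under $O(p)\times O(q)$ is minimal.
\end{corollary}

\begin{proof}
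Away from the two factors, the hypersurface is swept out by the orbits
through a plane curve. Its principal curvatures are the curvature of that
curve and at most one value for each spherical factor of the orbit, so
Theorem~\ref{thm:main} applies. An open piece contained in one of the
factors is part of a hyperplane. Hence $H=0$ on a dense set, and so
everywhere.
\end{proof}

\end{document}
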